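\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqt}{\mathbb{F}_{q^2}}
\newcommand{\npmatrix}[1]{\left[ \begin{matrix} #1 \end{matrix} \right]}

\begin{document}

\title[Constant rank-distance sets by double counting]
{Constant rank-distance sets of hermitian matrices by double counting, and extensions of symplectic spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give an elementary proof of the sharp bound of Gow, Lavrauw, Sheekey and Vanhove for linear constant rank-distance sets of hermitian matrices over a finite field. One double count and Lagrange's theorem take the place of character theory. For odd rank the count also covers non-linear sets, without association schemes. We then give a short direct proof of their corollary that symplectic semifield spreads extend to maximal partial spreads of $H(2n-1,q^2)$. It applies to every symplectic spread, which answers a question they left open.
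\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

Let $q$ be a power of a prime $p$. For $x\in\Fqt$ put $\overline{x}=x^q$, and for a matrix $A$ over $\Fqt$ put $A^*=\overline{A}^T$. The matrix is \emph{hermitian} if $A^*=A$, and $H_n(\Fqt)$ stands for the set of hermitian $n\times n$ matrices.

Let $1\leq k\leq n$. A subset $U$ of $H_n(\Fqt)$ is a \emph{constant rank-distance $k$ set} if its non-zero elements, and the differences of its distinct elements, all have rank $k$. It is \emph{linear} if it is a vector space over some subfield of $\Fq$. Since the subfield may be $\Fp$, this says only that $U$ is a group under addition.

The main theorem of Gow, Lavrauw, Sheekey and Vanhove \cite[Theorem 1]{GLSV} states that such a linear set has at most $q^k$ elements for $k$ odd, and at most $q^{2n-k}$ for $k$ even. Dumas, Gow and Sheekey \cite{DGS} had obtained this for $\Fq$-subspaces by counting common zeros, and the general case was reached in \cite{GLSV} through complex characters. Our observation is that neither the number of common zeros nor any character is needed. It is enough to know that the order of an additive subgroup of $\Fq$ divides $q$.

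Section \ref{sect:pre} fixes the geometric notation, which is not used in the proof of the bound. That proof is in Section \ref{sect:count}, and consists of Lemma \ref{lem:count} and Theorem \ref{thm:main}. In Section \ref{sect:mps} we show, independently of the bound, that every symplectic spread extends to a maximal partial spread of $H(2n-1,q^2)$. Finally, Section \ref{sect:sharp} recalls why the bound is sharp.

\section{Symplectic spreads and spread sets}
\label{sect:pre}

The material of this section is standard; compare \cite[Section 2]{GLSV}. Dimensions are vector space dimensions, and two subspaces \emph{meet} if they share a non-zero vector. Choose $a\in\Fqt^\times$ with $\overline{a}=-a$, and let
\[
J=\npmatrix{0&I_n\\-I_n&0}.
\]
The alternating form $x^TJy$ on $\Fq^{2n}$ defines the polar space $W(2n-1,q)$, and the hermitian form $ax^*Jy$ on $\Fqt^{2n}$ defines $H(2n-1,q^2)$. In either space a \emph{generator} is a totally isotropic subspace of dimension $n$. A \emph{partial spread} is a set of generators no two of which meet. It is \emph{maximal} if every generator meets one of its members, and it is a \emph{spread} if its members cover all isotropic vectors. Taking $\Fqt$-spans turns a spread of $W(2n-1,q)$ into a partial spread of $H(2n-1,q^2)$ of size $q^n+1$, called its \emph{extension}.

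Over either field, let $S_\infty$ consist of the vectors $(0,u)$, and for an $n\times n$ matrix $A$ let $S_A$ consist of the vectors $(u,Au)$. The $n$-dimensional subspaces not meeting $S_\infty$ are the $S_A$, and $S_A$ meets $S_B$ exactly when $\det(A-B)=0$. Since
\[
\npmatrix{u\\Au}^*J\npmatrix{v\\Av}=u^*(A-A^*)v,
\]
the subspace $S_A$ is a generator exactly when $A=A^*$. Over $\Fq$ this means that $A$ is symmetric.

A change of symplectic basis of $\Fq^{2n}$ preserves both forms, and can carry any chosen member of a spread of $W(2n-1,q)$ to $S_\infty$. The other members are then the $S_B$, with $B$ in some set $U$ of symmetric matrices over $\Fq$. They partition the vectors outside $S_\infty$, so
\begin{equation}\label{eqn:spread}
\text{for all $x,y\in\Fq^n$ with $x\neq0$, exactly one $B\in U$ satisfies $Bx=y$.}
\end{equation}
We call any set of $n\times n$ matrices over $\Fq$ with this property a \emph{spread set}.

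\section{Double counting and constant rank-distance sets}
\label{sect:count}

For $A\in H_n(\Fqt)$ and $w\in\Fqt^n$ write $A[w]=w^*Aw$. This value equals its conjugate, so it lies in $\Fq$. Let $m(A)$ be the number of $w$ with $A[w]\neq0$. The formula for $m(A)$ is classical \cite{BC}, and we include a proof so that nothing has to be quoted.

\begin{lemma}\label{lem:count}
If $A\in H_n(\Fqt)$ has rank $k\geq 0$, then
\[
m(A)=(q-1)\,q^{2n-k-1}\bigl(q^k-(-1)^k\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. If $A=(a_{ij})\neq0$, then $c=A[v]\neq0$ for some $v$. This is clear if a diagonal entry is non-zero. Otherwise take $a_{ij}\neq0$; then $A[e_i+te_j]=a_{ij}t+\overline{a_{ij}}\,t^q$ vanishes for at most $q$ of the $q^2$ values of $t$. Using $v$ and a basis of its orthogonal complement, we may write
\[
A[(t,u)]=c\,t^{q+1}+A'[u]\qquad(t\in\Fqt,\ u\in\Fqt^{n-1}),
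\]
with $A'$ hermitian of rank $k-1$.

The map $t\mapsto t^{q+1}$ takes each value in $\Fq^\times$ exactly $q+1$ times. So for fixed $u$, the number of $t$ with $A[(t,u)]\neq0$ is $q^2-1$ if $A'[u]=0$, and $q^2-1-q$ otherwise. Hence
\begin{align*}
m(A)&=(q^2-1)q^{2n-2}-q\,m(A')\\
&=(q-1)\,q^{2n-k-1}\Bigl((q^k+q^{k-1})-\bigl(q^{k-1}+(-1)^k\bigr)\Bigr),
\end{align*}
which is the stated value.
\end{proof}

We can now prove the bound.

\begin{theorem}[Gow--Lavrauw--Sheekey--Vanhove]\label{thm:main}
Suppose that $U$ is an additive subgroup of $H_n(\Fqt)$ whose non-zero elements all have rank $k$, where $1\leq k\leq n$. Then $|U|\leq q^{2n-k}$, and if $k$ is odd then $|U|\leq q^k$.
\end{theorem}

\begin{proof}
Put $N=|U|$, a power of $p$, and let $m$ be the number given by Lemma \ref{lem:count} for rank $k$. For each $w\in\Fqt^n$, the map $A\mapsto A[w]$ is a homomorphism from $U$ to $(\Fq,+)$. The order $s_w$ of its image divides $q$, and its kernel has order $N/s_w$. Counting the pairs $(A,w)$ with $A\in U$ and $A[w]\neq0$ in two ways, and multiplying by $q$, we get
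\begin{equation}\label{eqn:count}
(N-1)\,qm=N\sum_{w}\Bigl(q-\frac{q}{s_w}\Bigr).
\end{equation}

Every term of the sum is an integer, so $N$ divides $qm=(q-1)q^{2n-k}(q^k-(-1)^k)$. The first and last factors are prime to $p$, and so $N$ divides $q^{2n-k}$.

Every term of the sum is at most $q-1$, and the term for $w=0$ is zero. Thus
\begin{equation}\label{eqn:ineq}
(N-1)\,qm<N(q-1)q^{2n}.
\end{equation}
For odd $k$ this reads $(N-1)(q^k+1)<Nq^k$, that is, $N<q^k+1$.
\end{proof}

\begin{remark}
The closest earlier argument is that of \cite{DGS}, to which the use of double counting in this problem is due. If $U$ is an $\Fq$-subspace, then each $s_w$ is $1$ or $q$, and (\ref{eqn:count}) determines the number of common zeros of the forms in $U$. For an additive group it need not do so. The proof in \cite{GLSV} starts instead from the number of solutions of $A[w]=c$ for every $c\in\Fq$. It then builds a complex character from the trace to $\Fp$, evaluates it, and takes an inner product with the trivial character of $U$. Of these steps only the case $c=0$ of the first remains here. The ending, with divisibility for even rank and an inequality for odd rank, follows the pattern of \cite{GLSV}.
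\end{remark}

Inequality (\ref{eqn:ineq}) is Plotkin's averaging argument \cite{Plotkin}, applied to the words $(A[w])_w$. As in coding theory, it does not depend on linearity.

\begin{theorem}\label{thm:odd}
For odd $k$, every constant rank-distance $k$ set $U$ in $H_n(\Fqt)$ has at most $q^k$ elements.
\end{theorem}

\begin{proof}
Let $N=|U|\geq1$, and let $m$ be as before. There are $N(N-1)m$ triples $(A,B,w)$ with $A,B\in U$ and $A[w]\neq B[w]$. A fixed $w$ splits $U$ into at most $q$ classes according to the value of $A[w]$. By the Cauchy--Schwarz inequality, at least $N^2/q$ ordered pairs lie within a class. So each $w$ occurs in at most $N^2(q-1)/q$ triples, and $w=0$ occurs in none. This gives (\ref{eqn:ineq}) again, and hence $N\leq q^k$.
\end{proof}

This is \cite[Theorem 2]{GLSV}, where it is deduced from Delsarte's inequalities for the association scheme of hermitian matrices. The case $k=n$ is equivalent to Vanhove's bound $q^n+1$ for partial spreads of $H(2n-1,q^2)$ with $n$ odd. He gave both an algebraic proof \cite{Van09} and a geometric counting proof \cite{Van11} of that bound. Schmidt \cite[Theorem 1]{Schmidt} later used the association scheme to extend the case $k=n$ of both theorems to codes of given minimum rank distance.

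\section{Maximal partial spreads from symplectic spreads}
\label{sect:mps}

The extension of a spread of $W(2n-1,q)$ was shown to be maximal by Aguglia, Cossidente and Ebert \cite{ACE} for $n=2,3$, and by Luyckx \cite{Luyckx} for all odd $n$. In \cite[Theorem 7]{GLSV}, Theorem \ref{thm:main} is applied to obtain the same conclusion for all $n$ in the case of \emph{semifield} spreads, those with an additively closed spread set. The case of an arbitrary spread with $n>2$ even is posed there as an open question. Maximal partial spreads of size $q^n+1$ were also constructed by Cossidente and Pavese \cite{CP}, but we know of no earlier answer to the question itself.

All of these cases follow from one polynomial identity. The tools in its proof, the indicator $1-x^{q-1}$ and the uniqueness of reduced polynomials, are those of Chevalley \cite{Chevalley}.

\begin{lemma}\label{lem:identity}
Let $U$ be a spread set of $n\times n$ matrices over $\Fq$, and let $X$ be an $n\times n$ matrix of independent indeterminates. Then
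\[
\sum_{B\in U}\bigl(1-\det(X-B)^{q-1}\bigr)=1
\]
as polynomials over $\Fq$.
\end{lemma}

\begin{proof}
Call the left side $f(X)$, and let $M$ be any $n\times n$ matrix over $\Fq$. Then $f(M)$ is the number of $B\in U$ with $M-B$ singular, taken modulo $p$. By (\ref{eqn:spread}), each non-zero vector of $\Fq^n$ lies in $\ker(M-B)$ for exactly one $B\in U$, so
\[
\sum_{B\in U}\bigl(|\ker(M-B)|-1\bigr)=q^n-1.
\]
A term of this sum is $-1$ modulo $p$ if $M-B$ is singular, and is zero otherwise. Hence $f(M)=1$.

A determinant has degree one in each entry, so $f-1$ has degree less than $q$ in each of its $n^2$ variables. As it vanishes at every point of $\Fq^{n^2}$, it is the zero polynomial.
\end{proof}

Since this is an identity of polynomials, we may substitute a matrix over $\Fqt$.

\begin{theorem}\label{thm:maximal}
Let $D$ be the extension of any spread of $W(2n-1,q)$. Then the number of members of $D$ meeting a given generator of $H(2n-1,q^2)$ is congruent to $1$ modulo $p$. In particular, $D$ is a maximal partial spread.
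\end{theorem}

\begin{proof}
If the generator meets all $q^n+1$ members, we are done. Otherwise, by Section \ref{sect:pre}, we may take $S_\infty$ to be a member that it does not meet. The generator is then $S_A$ with $A\in H_n(\Fqt)$, and the other members are the $S_B$ with $B$ in a spread set $U$ of symmetric matrices over $\Fq$.

Each $A-B$ is hermitian, so $\det(A-B)\in\Fq$. Therefore $1-\det(A-B)^{q-1}$ is $1$ if $S_A$ meets $S_B$, and $0$ if it does not. Now put $X=A$ in Lemma \ref{lem:identity}.
\end{proof}

\begin{remark}
For $n=2$ the congruence is known. Under the duality between $H(3,q^2)$ and $Q^-(5,q)$, it amounts to Ball's theorem \cite{Ball} that an ovoid of $Q(4,q)$ meets each elliptic hyperplane section in $1$ modulo $p$ points. Disjointness of generators was also studied modulo $p$ by Ihringer, Sin and Xiang \cite{ISX}, who used it to bound the size of partial spreads.
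\end{remark}

\section{Linear constant rank-distance sets of maximum size}
\label{sect:sharp}

The bounds of Theorem \ref{thm:main} are attained for all $q$, $n$ and $k$, as was shown in \cite{DGS}. We recall standard examples.

Let $k$ be odd, and let $\mathrm{Tr}$ be the trace from $\FF_{q^k}$ to $\Fq$. For $b\in\FF_{q^k}$, the symmetric $\Fq$-bilinear form $(x,y)\mapsto\mathrm{Tr}(bxy)$ on $\FF_{q^k}$ depends additively on $b$, and is non-degenerate if $b\neq0$. Take the Gram matrices of these forms in a fixed basis, and add $n-k$ zero rows and columns. The result is a linear constant rank-distance $k$ set of size $q^k$.

Let $k=2r$, and let $E$ be the extension of $\Fqt$ of degree $n-r$. As $r\leq n-r$, we can choose an $r$-dimensional $\Fqt$-subspace $T$ of $E$. For $b\in E$, let $Y_b$ be the $(n-r)\times r$ matrix, in fixed bases, of the map $x\mapsto bx$ from $T$ to $E$. It depends additively on $b$, and has rank $r$ if $b\neq0$. So the matrices
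\[
\npmatrix{0&Y_b^*\\Y_b&0}\qquad(b\in E)
\]
form a linear constant rank-distance $k$ set of size $q^{2(n-r)}=q^{2n-k}$.

\end{document}
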